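\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\HH{\mathbf{H}}
\def\PP{\mathbf{P}}
\def\EE{\mathcal{E}}
\def\LL{\mathcal{L}}
\def\Eig{\mathcal{H}}
\def\ddb{\partial\bar\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Trace}{Trace}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title{Isospectral deformations of K\"ahler metrics\\ of constant scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

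\begin{abstract}
We show that compact K\"ahler manifolds of constant scalar curvature are not spectrally rigid.
In every complex dimension $n\geqslant 3$ we construct non-trivial deformations of such manifolds,
with as many parameters as we wish, which preserve the spectrum of the Laplacian on forms of every
type $(p,q)$. For $n\geqslant 4$ we construct algebraic families of polarized manifolds in which the
spectra with values in all powers of the polarization are preserved as well. The proofs use Fourier
analysis along a torus action, a quaternion algebra and a net of Hermitian forms.
\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{Dolbeault Laplacians} of a compact K\"ahler manifold $X$ are the operators
\begin{equation}\label{box}
\Box^{p,q}=\bar\partial\bar\partial^*+\bar\partial^*\bar\partial,
\end{equation}
acting on forms of type $(p,q)$. Their spectra determine the spectrum of the Laplace--Beltrami
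operator and those of all the Hodge Laplacians. A K\"ahler class contains, up to automorphisms, at
most one metric of constant scalar curvature \cite{BB}. For such a metric, these spectra are
therefore invariants of the complex manifold and of the class.

In complex dimension one, these invariants determine the manifold up to finitely many possibilities.
For hyperbolic surfaces this is a theorem of McKean \cite{McK}; for flat tori, of any dimension, it is
due to Kneser (see \cite{Wol}). Metrics of negative sectional curvature have no non-trivial
isospectral deformation, whatever the dimension \cite{GK}, \cite{CS}. Many isospectral, non-isometric
K\"ahler manifolds are known \cite{Mil}, \cite{Vig}, \cite{Sun}, \cite{McR}, \cite{GMMW}, but they come in
finite families. Continuous isospectral families were discovered by Gordon and Wilson \cite{GW} on
nilmanifolds and solvmanifolds, and were later found on many other manifolds \cite{DG}, \cite{GGSWW},
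\cite{Sch}, \cite{Gor}. To our knowledge none of them consists of K\"ahler metrics; for instance, a
K\"ahler nilmanifold is a torus \cite{BG}. This leaves the following question, which as far as we know
was open even without the condition on the curvature: \emph{is every isospectral deformation through
K\"ahler metrics of constant scalar curvature trivial?} Trivial means here that the metrics are
isometric, so that it is not enough to rotate the complex structure of a flat or hyperk\"ahler metric.

The purpose of this article is to answer this question in the negative. Our first construction is given
in Section~\ref{sec:kuga}. We start from a family of abelian surfaces over a compact Shimura curve
$\Gamma\backslash\HH$, and we reglue its fibres by translations, prescribed by a cocycle of $\Gamma$.
This leads to the following result.

\begin{thmA}
Let $n\geqslant 3$ and $N\geqslant 1$. There are a real torus $B$ of dimension at least $N$ and compact
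connected K\"ahler manifolds $X_b$ of complex dimension $n$, depending smoothly on $b\in B$, such that:
\begin{enumerate}
\item[(1)] Each $X_b$ is locally homogeneous, hence of constant scalar curvature.
\item[(2)] For all $p,q$, the spectrum of $\Box^{p,q}$ on $X_b$ does not depend on $b$.
\item[(3)] Each $X_b$ is isometric to $X_{b'}$ for only finitely many $b'$, and biholomorphic to
$X_{b'}$ for only countably many $b'$.
\item[(4)] $X_b$ is projective if and only if $b$ has finite order.
\end{enumerate}
\end{thmA}

By the last item, this deformation leaves the class of projective manifolds, and one could still hope
for finiteness among polarized manifolds. A second construction, given in Section~\ref{sec:pol}, shows
that this fails too. It uses $\PP^2$-bundles over an abelian surface.

\begin{thmB}
Let $n\geqslant 4$. There is a smooth algebraic family of polarized manifolds $(Z_\chi,\LL_\chi)$ of
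dimension $n$, parametrized by the points $\chi$ of an abelian surface, and there are Hermitian
metrics on the $\LL_\chi$, such that:
\begin{enumerate}
\item[(1)] The curvature of $\LL_\chi$ is a K\"ahler form of constant scalar curvature.
\item[(2)] For all $p,q$ and all $k\in\Z$, the spectrum of the Dolbeault Laplacian on $(p,q)$-forms
with values in $\LL_\chi^k$ does not depend on $\chi$.
\item[(3)] Each $Z_\chi$ is isometric or biholomorphic to $Z_{\chi'}$ for only finitely many $\chi'$.
\item[(4)] If $n\geqslant 5$, then $Z_\chi$ has no non-zero holomorphic vector field.
\end{enumerate}
\end{thmB}

The proofs are divided into the following steps:
\begin{itemize}
\item We give in Theorem~\ref{crit} a criterion for two quotients of a manifold with a torus action to
be isospectral. It imposes one condition for each character of the torus.
\item We construct the metrics on a common covering in Propositions~\ref{kuga-metric} and~\ref{csck}.
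\item We check the criterion in Propositions~\ref{kuga-iso} and~\ref{pol-iso}. In both cases the point
is that a certain determinant, which has many real zeros, has no non-trivial rational zero.
\item We prove that the deformations are non-trivial in Propositions~\ref{kuga-isom}, \ref{kuga-bihol},
\ref{pol-bihol} and~\ref{pol-isom}.
\end{itemize}

The members of each family are locally isometric, and they are not Einstein. We do not settle the
question for complex surfaces, for polarized threefolds, or for K\"ahler--Einstein metrics.

\section{Torus actions and isospectral quotients}\label{sec:crit}

Throughout this section, $M$ is a Riemannian manifold, $\EE$ is a Hermitian vector bundle on $M$ and $D$
is an elliptic differential operator of positive order on $\EE$. A group $G$ acts on $M$ by isometries,
and this action lifts to a unitary action on $\EE$ which commutes with $D$. We are given a normal
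subgroup $T$ of $G$ which is a compact torus. We assume that $T$ acts smoothly, and that $G$ acts on $T$
by continuous automorphisms.

\subsection{Admissible subgroups and weights}

We call a subgroup $\Gamma$ of $G$ \emph{admissible} if $\Gamma\cap T=\{1\}$ and $\Gamma$ acts on $M$
freely and properly discontinuously, with compact quotient. For $\nu\in\C$ we denote by
$\Eig(\Gamma,\nu)$ the space of smooth $\Gamma$-invariant sections $s$ of $\EE$ such that $Ds=\nu s$.
It is an eigenspace of the operator induced on $\Gamma\backslash M$, so it has finite dimension.

Let $\mu$ be a character of $T$. A section $s$ has \emph{weight} $\mu$ if $t\cdot s=\mu(t)s$ for all
$t\in T$. The component of weight $\mu$ of an arbitrary section $s$ is
$$
s_\mu:=\int_T\overline{\mu(t)}\,t\cdot s\,dt.
$$
An element $\gamma$ of $G$ sends sections of weight $\mu$ to sections of weight
$\gamma\mu:t\mapsto\mu(\gamma^{-1}t\gamma)$. We write $\Gamma_\mu$ for the stabilizer of $\mu$ in
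$\Gamma$. Finally, $\Eig_\mu(\Gamma,\nu)$ stands for the space of smooth $\Gamma_\mu$-invariant sections
$s$ of weight $\mu$ such that
$$
Ds=\nu s\qquad\textrm{and}\qquad\int_{\Gamma_\mu\backslash M}|s|^2<\infty.
$$

\subsection{A criterion for isospectrality}

The next theorem combines three known ideas: the almost inner automorphisms of \cite{GW} and
\cite{DG}, the use of a different intertwining map for each weight of a torus \cite{GGSWW}, \cite{Sch},
\cite{Gor}, and Mackey's reduction to the stabilizers of characters.

\begin{theorem}\label{crit}
Let $\Gamma$ and $\Gamma'$ be admissible subgroups such that $\Gamma T=\Gamma'T$. Suppose that for
every character $\mu$ of $T$ there is an element $g\in G$, commuting with $T$, for which
\begin{equation}\label{cond}
(g\Gamma_\mu g^{-1})\ker\mu=\Gamma'_\mu\ker\mu .
\end{equation}
Then $\dim\Eig(\Gamma,\nu)=\dim\Eig(\Gamma',\nu)$ for every $\nu\in\C$.
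\end{theorem}

The proof rests on two lemmas.

\begin{lemma}\label{cutoff}
If $\Gamma$ is admissible, there is a continuous $T$-invariant function $\beta\geqslant 0$ on $M$, with
compact support, such that $\sum_{\gamma\in\Gamma}\beta\circ\gamma=1$.
\end{lemma}

\begin{proof}
Since $\Gamma\backslash M$ is compact, there is a function $\beta_0$ with these properties, except for
the $T$-invariance. Put $\beta(x):=\int_T\beta_0(tx)\,dt$. Conjugation by $\gamma$ preserves the Haar
measure of $T$, so
$\sum_\gamma\beta(\gamma x)=\int_T\sum_\gamma\beta_0(\gamma tx)\,dt=1$.
\end{proof}

Let $\beta_\mu$ be the sum of the functions $\beta\circ\gamma$ over a set of representatives of
$\Gamma/\Gamma_\mu$. It is $T$-invariant, and its translates under $\Gamma_\mu$ add up to $1$. Hence every
$\Gamma_\mu$-invariant section $s$ satisfies
\begin{equation}\label{unfold}
\int_{\Gamma_\mu\backslash M}|s|^2=\int_M\beta_\mu|s|^2
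=\sum_{\gamma\in\Gamma/\Gamma_\mu}\int_M\beta\,|\gamma\cdot s|^2 .
\end{equation}

\begin{lemma}\label{decomp}
Let $\Gamma$ be admissible and let $R$ be a set of representatives of its orbits on the characters of
$T$. The map $s\mapsto(s_\mu)_{\mu\in R}$ is an isomorphism from $\Eig(\Gamma,\nu)$ onto
$\bigoplus_{\mu\in R}\Eig_\mu(\Gamma,\nu)$.
\end{lemma}

\begin{proof}
Sections of different weights are orthogonal for the measure $\beta\,dx$. Let $s\in\Eig(\Gamma,\nu)$.
Then $Ds_\mu=\nu s_\mu$, and $\gamma\cdot s_\mu=s_{\gamma\mu}$ for $\gamma\in\Gamma$. Formula
(\ref{unfold}) and Bessel's inequality show that $s_\mu\in\Eig_\mu(\Gamma,\nu)$. If $s_\mu=0$ for all
$\mu\in R$, then all the components of $s$ vanish, so $s=0$.

Conversely, let $\mu\in R$ and $s\in\Eig_\mu(\Gamma,\nu)$. The terms of the series
$\sum_{\gamma\in\Gamma/\Gamma_\mu}\gamma\cdot s$ have distinct weights. By (\ref{unfold}), the series
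converges unconditionally in $L^2(\beta\,dx)$. The group $\Gamma$ permutes its terms, so the same holds for
each translate of $\beta$, and the series converges in $L^2_{\rm loc}$. Its sum $\tilde s$ is
$\Gamma$-invariant and satisfies $D\tilde s=\nu\tilde s$ in the sense of distributions. By ellipticity,
$\tilde s\in\Eig(\Gamma,\nu)$. Moreover $\tilde s_\mu=s$, and $\tilde s_{\mu'}=0$ for the other elements
$\mu'$ of $R$. As $\Eig(\Gamma,\nu)$ has finite dimension, only finitely many of the spaces
$\Eig_\mu(\Gamma,\nu)$, $\mu\in R$, are non-zero, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
Since $\Gamma T=\Gamma'T$, the two groups have the same orbits on the characters. By Lemma~\ref{decomp}
it is enough to show that $s\mapsto g\cdot s$ maps $\Eig_\mu(\Gamma,\nu)$ onto $\Eig_\mu(\Gamma',\nu)$.
This map preserves the weight and commutes with $D$. Put $\Delta:=g\Gamma_\mu g^{-1}$. The group
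$\ker\mu$ fixes the sections of weight $\mu$. By (\ref{cond}), such a section is therefore
$\Delta$-invariant if and only if it is $\Gamma'_\mu$-invariant.

It remains to compare the integrals. The groups $\Delta$ and $\Gamma'_\mu$ meet $T$ trivially and
$\Delta T=\Gamma'_\mu T$. Let $\beta'_\mu$ be the $T$-invariant function attached as above to
$\Gamma'_\mu$. Its translates under $\Delta$ also add up to $1$, so
$$
\int_{\Gamma_\mu\backslash M}|s|^2=\int_{\Delta\backslash M}|g\cdot s|^2
=\int_M\beta'_\mu\,|g\cdot s|^2=\int_{\Gamma'_\mu\backslash M}|g\cdot s|^2 .
$$
This proves the theorem.
\end{proof}

\section{Isospectral deformations of Kuga threefolds}\label{sec:kuga}

In this section we prove Theorem~A. The manifolds are twists of the fibre varieties of Kuga \cite{Kug},
in the sense in which Kodaira twisted elliptic surfaces \cite{Kod}.

We need some notation. Let $V$ be the algebra of real $2\times2$ matrices, and let $\Lambda\subset V$ be
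the lattice spanned by $1,I,J,IJ$, where
$$
I:=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
J:=\begin{pmatrix}\sqrt3&0\\0&-\sqrt3\end{pmatrix}.
$$
It is a subring of $V$, stable under transposition, and
\begin{equation}\label{norm}
\det(x_0+x_1I+x_2J+x_3IJ)=x_0^2+x_1^2-3(x_2^2+x_3^2).
\end{equation}
A non-zero sum of two squares has even $3$-adic valuation, so every non-zero element of $\Lambda$ is an
invertible matrix. Thus $\Lambda$ is an order in a quaternion division algebra, and $\Lambda\cap\SL_2(\R)$
is a discrete cocompact subgroup of $\SL_2(\R)$ (see \cite[Chapter 5]{Kat}). We choose a torsion-free
subgroup $\Gamma$ of finite index in it. Then $\Gamma$ acts freely on the upper half-plane $\HH$, and
$C:=\Gamma\backslash\HH$ is a compact Riemann surface. By shrinking $\Gamma$ we can make its genus $g_C$
arbitrarily large.

\subsection{Definition of the manifolds $X_c$}

We write $(a_k,b_k)$, $k=1,2$, for the two columns of an element of $V$. We make $\HH\times V$ into a
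complex manifold, isomorphic to $\HH\times\C^2$, by means of the coordinates
$$
\tau,\qquad z_1:=a_1-\tau b_1,\qquad z_2:=a_2-\tau b_2 .
$$
The group $V\rtimes\SL_2(\R)$ acts transitively on it by
$(w,\gamma)\cdot(\tau,v):=(\gamma\tau,\gamma v+w)$. This action is holomorphic. Indeed, $w$ adds to
$z_k$ a polynomial of degree at most one in $\tau$, and $\gamma=(\gamma_{kl})$ divides $z_k$ by
$j:=\gamma_{21}\tau+\gamma_{22}$.

We put $T:=V/\Lambda$, $M:=\HH\times T$ and $G:=T\rtimes\Gamma$.

\begin{definition}
Let $c:\Gamma\to V$ be a cocycle, that is, $c(\gamma\gamma')=c(\gamma)+\gamma c(\gamma')$. We denote by
$\Gamma_c$ the subgroup of $G$ formed by the pairs $(c(\gamma)\bmod\Lambda,\gamma)$, and we set
$X_c:=\Gamma_c\backslash M$.
\end{definition}

The group $\Gamma_c$ is admissible, and $X_c$ is a compact complex threefold, fibred over $C$ in complex
tori. We say that two cocycles $c$ and $c'$ are \emph{equivalent} if there is $v\in V$ such that
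\begin{equation}\label{equiv}
c'(\gamma)\equiv c(\gamma)+v-\gamma v\pmod\Lambda,\qquad\forall\gamma\in\Gamma .
\end{equation}
In this case the translation by $v$ identifies $X_c$ with $X_{c'}$. The equivalence classes form the
real torus
$$
B:=H^1(\Gamma,V)\big/\textrm{image of }H^1(\Gamma,\Lambda).
$$
For $\gamma\neq1$ in $\Gamma$, the matrix $\gamma-1\in\Lambda$ is invertible. So $V$ has neither
invariants nor coinvariants, which means that $H^0(\Gamma,V)=H^2(\Gamma,V)=0$. The Euler characteristic
of $C$ then gives
\begin{equation}\label{dimB}
\dim B=8(g_C-1).
\end{equation}
If we choose the cocycle as a linear function of its cohomology class, the $X_c$ become the fibres of a
proper submersion onto $H^1(\Gamma,V)$. It is in this sense that they depend smoothly on the parameter.

\subsection{The manifolds $X_c$ are K\"ahler of constant scalar curvature}

We use the classical invariant metric of the Jacobi group (see \cite{BS}). Put $y:=\Ima\tau$ and
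$\theta_k:=da_k-\tau\,db_k=dz_k+b_k\,d\tau$, and define
\begin{equation}\label{omega}
\omega:=\omega_{\HH}+\vartheta,\qquad
\omega_{\HH}:=\frac{i\,d\tau\wedge d\bar\tau}{2y^2},\qquad
\vartheta:=\sum_{k=1}^2\frac{i\,\theta_k\wedge\bar\theta_k}{2y}=\sum_{k=1}^2db_k\wedge da_k .
\end{equation}

\begin{proposition}\label{kuga-metric}
The form $\omega$ induces a locally homogeneous K\"ahler metric on each $X_c$. On $\HH\times V$, its
Ricci endomorphism is $-2$ along $\HH$ and $0$ along $V$.
\end{proposition}

\begin{proof}
The first expression of $\vartheta$ shows that $\omega$ is a positive $(1,1)$-form, for which the two
factors are orthogonal. The second shows that $\omega$ is closed and invariant under
$V\rtimes\SL_2(\R)$. The coframe $(d\tau,\theta_1,\theta_2)$ differs from $(d\tau,dz_1,dz_2)$ by a
unipotent matrix. The determinant of the metric in holomorphic coordinates is thus a constant multiple
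of $y^{-4}$, and the Ricci form is $4i\ddb\log y=-2\omega_{\HH}$.
\end{proof}

\subsection{The deformation is isospectral and non-trivial}

\begin{proof}[Proof of Theorem~A]
By (\ref{dimB}) we may assume that $\dim B\geqslant N$. For $n=3$ we take the manifolds $X_c$. Item (1)
is Proposition~\ref{kuga-metric}. The other items are Propositions~\ref{kuga-iso}, \ref{kuga-isom},
\ref{kuga-bihol} and~\ref{kuga-proj} below.

For $n>3$ we take $X_c\times\PP^{n-3}$, with the Fubini--Study metric on the second factor. Only item (3)
needs an argument. An isometry between two such products preserves the sum of the eigenspaces of the
Ricci endomorphism with eigenvalue $\leqslant0$, so it induces an isometry of the first factors. Since
$X_c$ is covered by $\HH\times\C^2$, it contains no rational curve. A biholomorphism therefore permutes the
copies of $\PP^{n-3}$, and induces a biholomorphism of the first factors.
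\end{proof}

\subsubsection{The spectra do not depend on $c$}

\begin{proposition}\label{kuga-iso}
For all $p,q$, the spectrum of $\Box^{p,q}$ on $X_c$ is independent of $c$.
\end{proposition}

\begin{proof}
We apply Theorem~\ref{crit} to $\Gamma_c$ and $\Gamma_{c'}$, with $D=\Box^{p,q}$ and $g=1$. We have
$\Gamma_cT=G=\Gamma_{c'}T$, which is also Condition (\ref{cond}) for the trivial character. For
$\gamma\neq1$, the endomorphism $\gamma-1$ of $T$ is surjective, so $\gamma$ fixes no other character.
For $\mu$ non-trivial, both sides of (\ref{cond}) are therefore equal to $\ker\mu$.
\end{proof}

\subsubsection{The isometry class varies}

\begin{proposition}\label{kuga-isom}
For a given $c$, the cocycles $c'$ such that $X_{c'}$ is isometric to $X_c$ form finitely many equivalence
classes.
\end{proposition}

\begin{proof}
Let $F$ be a lift to $\HH\times V$ of an isometry $X_c\to X_{c'}$. It preserves the two eigendistributions
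of the Ricci endomorphism, so it is a product map. The slices $\HH\times\{v\}$ carry the hyperbolic
metric and the slices $\{\tau\}\times V$ carry Euclidean metrics. Hence
$$
F(\tau,v)=(f(\tau),\alpha v+v_0),
$$
where $f$ is an isometry of $\HH$ and $\alpha$ is linear. The map $F$ conjugates the two groups of
deck transformations. It follows that $\alpha\Lambda=\Lambda$, and that for each $\gamma\in\Gamma$ there is
a unique $\gamma'\in\Gamma$ which acts on $\HH$ as $f\gamma f^{-1}$. Comparing the actions on $V$, we find
\begin{equation}\label{transport}
c'(\gamma')\equiv\alpha c(\gamma)+v_0-\gamma'v_0\pmod\Lambda .
\end{equation}
The isometry group of $C$ is finite, so we can choose the lift in such a way that $f$ lies in a fixed
finite set. Once $f$ is given, $\alpha$ is an isometry between two given Euclidean structures on the
lattice $\Lambda$, which leaves finitely many possibilities. By (\ref{transport}), the data $c$, $f$ and
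$\alpha$ determine the class of $c'$.
\end{proof}

\subsubsection{The complex structure varies}

\begin{proposition}\label{kuga-bihol}
For a given $c$, the cocycles $c'$ such that $X_{c'}$ is biholomorphic to $X_c$ form countably many
equivalence classes.
\end{proposition}

We use the following lemma. It is a form of the injectivity of the Eichler--Shimura map in weight three
\cite[Chapter 8]{Shi}, and we include the short proof.

\begin{lemma}\label{section}
If $X_c\to C$ has a holomorphic section, then $c$ is equivalent to $0$.
\end{lemma}

\begin{proof}
The section lifts to a map $s:\HH\to V$ with $s(\gamma\tau)=\gamma s(\tau)+c_1(\gamma)$, where
$c_1\equiv c\pmod\Lambda$. Let $(a,b)$ be a column of $s$. The function $z:=a-\tau b$ is holomorphic, and
$j\,z(\gamma\tau)-z(\tau)$ is a polynomial of degree at most one. Differentiating twice, we obtain
$z''(\gamma\tau)=j^3z''(\tau)$. Next, put $\psi:=z'+b$, so that $da-\tau\,db=\psi\,d\tau$. Under $\gamma$
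this form is divided by $j$, and $d\tau$ is divided by $j^2$; hence $\psi(\gamma\tau)=j\psi(\tau)$.
The form
$$
\eta:=(\tau-\bar\tau)\,\psi\,\overline{z''}\,d\bar\tau
$$
is therefore $\Gamma$-invariant. Since $(\tau-\bar\tau)\psi=(\tau-\bar\tau)z'-z+\bar z$, we have
$$
d\eta=(\tau-\bar\tau)\,|z''|^2\,d\tau\wedge d\bar\tau .
$$
Stokes' formula on $C$ gives $z''=0$.

Thus $z_k=W_{1k}-\tau W_{2k}$ along the section, for a constant complex matrix $W$. The transformation rule
of $s$ now reads $c_1(\gamma)=W-\gamma W$. We conclude by taking real parts.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{kuga-bihol}]
Let $F$ be a lift to $\HH\times V$ of a biholomorphism $X_c\to X_{c'}$. By Liouville's theorem it sends
fibres to fibres, and a biholomorphism of complex tori is affine. So
$F(\tau,v)=(f(\tau),\alpha v+w(\tau))$, where $f$ lifts an automorphism of $C$ and $\alpha$ is an
automorphism of the group $\Lambda$. There are countably many such pairs $(f,\alpha)$.

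Suppose that biholomorphisms onto $X_{c'}$ and $X_{c''}$ give the same pair. Composing one with the
inverse of the other, we get a biholomorphism $X_{c'}\to X_{c''}$ which lifts to
$(\tau,v)\mapsto(\tau,v+s(\tau))$. The graph of $s$ is holomorphic, being the image of $\HH\times\{0\}$, and
$$
s(\gamma\tau)\equiv\gamma s(\tau)+c''(\gamma)-c'(\gamma)\pmod\Lambda .
$$
By Lemma~\ref{section}, applied to $c''-c'$, the cocycles $c'$ and $c''$ are equivalent.
\end{proof}

\subsection{The projective members of the family}

\begin{proposition}\label{kuga-proj}
The manifold $X_c$ is projective if and only if the class of $c$ has finite order in $B$.
\end{proposition}

\begin{proof}
We first recall why $X_0$ is projective \cite{Kug}. Multiplication by $2$ in the fibres acts by $1$, $2$
and $4$ on the graded pieces of the Leray filtration of $H^2(X_0,\Q)$. So the eigenspace for $4$ injects
into the cohomology of a fibre. The real class $[\vartheta]$ is an eigenvector for $4$, and
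$\vartheta(v,w)=\Trace({}^tvIw)$ takes integer values on $\Lambda$. Hence $[\vartheta]$ is rational. Adding
a suitable positive multiple of $\omega_{\HH}$, we obtain a rational K\"ahler class, and Kodaira's
embedding theorem applies.

If $dc$ is equivalent to $0$ for some integer $d\geqslant1$, multiplication by $d$ is a finite holomorphic
covering $X_c\to X_{dc}\simeq X_0$, so $X_c$ is projective. Conversely, if $X_c$ is projective, it
contains an irreducible curve of some degree $d\geqslant1$ over $C$. Adding its $d$ points in each fibre,
with multiplicities, gives a continuous section of $X_{dc}$. This section is holomorphic outside a finite
set, hence everywhere. By Lemma~\ref{section}, $dc$ is equivalent to $0$.
\end{proof}

\section{Isospectral deformations of polarized manifolds}\label{sec:pol}

In this section we prove Theorem~B. The letters $V,\Lambda,T,G,M,B$ receive a new meaning. Let
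$\rho:=e^{2\pi i/3}$, $V:=\C^2$, $\Lambda:=\Z[\rho]^2$ and $A:=V/\Lambda$. The automorphism
$\sigma(z_1,z_2):=(\rho^2z_1,\rho z_2)$ satisfies $1+\sigma+\sigma^2=0$. We consider the net of Hermitian
forms
$$
H_{x,m}(z,v):=\frac{2}{\sqrt3}\left(x\,z_1\bar v_1+2x\,z_2\bar v_2+m\,z_1\bar v_2+\bar m\,z_2\bar v_1\right),
\qquad x\in\R,\ m\in\C .
$$
The determinant of $H_{x,m}$ is a positive multiple of $2x^2-|m|^2$. For a number $\kappa\geqslant1$ and
$a\in\Z/3\Z$ we put
$$
H_a:=H_{\kappa,\rho^a},\qquad E_a:=\Ima H_a .
$$
Then $\sigma^*H_a=H_{a+1}$. Unless otherwise stated $\kappa$ is an integer, so that the $E_a$ take
integer values on $\Lambda$.

\begin{lemma}\label{net}
For every non-zero $\mu\in\Z^3$, the alternating form $\sum_a\mu_aE_a$ is non-degenerate.
\end{lemma}

\begin{proof}
We have $\sum\mu_aH_a=H_{x,m}$ with $x=\kappa\sum\mu_a$ and $m=\sum\mu_a\rho^a$. The prime $2$ is inert in
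$\Z[\rho]$, so $|m|^2$ is zero or has even $2$-adic valuation. The equation $2x^2=|m|^2$ thus forces
$x=m=0$, that is, $\mu=0$.
\end{proof}

\subsection{Definition of the manifolds $Z_\chi$}

Let $T:=U(1)^3$. For $v\in V$ and $u\in T$ we define biholomorphisms of $V\times\C^3$ by
\begin{align*}
g_{v,u}(z,\zeta)&:=\Big(z+v,\big(u_a\,e^{-\pi H_a(z,v)-\frac\pi2H_a(v,v)}\,\zeta_a\big)_a\Big),\\
\hat\sigma(z,\zeta_0,\zeta_1,\zeta_2)&:=(\sigma z,\zeta_1,\zeta_2,\zeta_0),
\end{align*}
and we denote by $G$ the group which they generate. With $E:=(E_0,E_1,E_2)$, a direct computation gives
\begin{gather}
g_{v,u}\,g_{v',u'}=g_{v+v',\,uu'e^{\pi iE(v,v')}},\qquad
\hat\sigma\,g_{v,u}\,\hat\sigma^{-1}=g_{\sigma v,(u_1,u_2,u_0)},\label{law}\\
g_{v,1}\,g_{v',u}\,g_{v,1}^{-1}=g_{v',\,ue^{2\pi iE(v,v')}} .\label{conj}
\end{gather}
In particular $T=\{g_{0,u}\}$ is a normal subgroup. The group $G$ acts on $V\times\PP^2$ and on its line
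bundle $\mathcal O(1)$. The three functions $|\zeta_a|^2e^{\pi H_a(z,z)}$ are fixed by the $g_{v,u}$ and
permuted cyclically by $\hat\sigma$.

We recall the Appell--Humbert theorem \cite[Chapter 2]{BL}. The line bundles on $A$ correspond bijectively
to the pairs $(H,\chi)$, where $H$ is a Hermitian form with $\Ima H$ integral on $\Lambda$, and
$\chi:\Lambda\to U(1)$ is a \emph{semicharacter} of $H$:
$$
\chi(\lambda+\lambda')=\chi(\lambda)\chi(\lambda')e^{\pi i\Ima H(\lambda,\lambda')}.
$$
The bundle $L(H,\chi)$ has the factor of automorphy
$\chi(\lambda)e^{\pi H(z,\lambda)+\frac\pi2H(\lambda,\lambda)}$. Its pull-back by the translation by $v$
is $L(H,\chi e^{2\pi i\Ima H(v,\cdot)})$.

Let $B$ be the set of semicharacters of $H_0$. It is a principal homogeneous space under the dual abelian
surface $\hat A={\rm Hom}(\Lambda,U(1))$. For $\chi\in B$ we put $\chi_a:=\chi\circ\sigma^a$,
$L_a(\chi):=L(H_a,\chi_a)$ and
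$$
\Lambda_\chi:=\big\{g_{\lambda,(\chi_a(\lambda)^{-1})_a}\ \big|\ \lambda\in\Lambda\big\}.
$$
By (\ref{law}), this is a subgroup of $G$, normalized by $\hat\sigma$. The fourfold
$P_\chi:=\Lambda_\chi\backslash(V\times\PP^2)$ is the bundle of lines in $\bigoplus_aL_a(\chi)^{-1}$.

To reach higher dimensions, we choose a compact hyperbolic Riemann surface $\Sigma$ with a free action of
$\Z/3\Z$, and we put $Y:=\Sigma^{n-4}$; for $n=4$ this is a point. We let $G$ act on $Y$ through
$\Z/3\Z$: the $g_{v,u}$ act trivially, and $\hat\sigma$ acts on the first factor by a generator. Then $G$
acts on
$$
M:=V\times\PP^2\times Y\qquad\textrm{and on the line bundle}\qquad\LL:=\mathcal O(1)\otimes K_Y .
$$

\begin{definition}
Let $\Gamma_\chi:=\Lambda_\chi$ if $n=4$, and $\Gamma_\chi:=\Lambda_\chi\rtimes\langle\hat\sigma\rangle$ if
$n\geqslant5$. We denote by $(Z_\chi,\LL_\chi)$ the quotient of $(M,\LL)$ by $\Gamma_\chi$.
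\end{definition}

The group $\Gamma_\chi$ is admissible, and $Z_\chi$ is either $P_\chi$ or a free quotient of
$P_\chi\times Y$ by $\Z/3\Z$. The same construction, performed with a Poincar\'e bundle on $A\times B$ in
place of $L_0(\chi)$, shows that the pairs $(Z_\chi,\LL_\chi)$ form a smooth algebraic family over $B$.

\subsection{The manifolds $Z_\chi$ are K\"ahler of constant scalar curvature}

We perturb the Fubini--Study metric of the fibres, for $\kappa$ large. Metrics of this type are constructed
in much greater generality in \cite{Hong} and \cite{ACGT}. We need a single $G$-invariant metric which
serves for all $\chi$, so we give a direct proof.

Let $\omega_0:=i\ddb\log\sum_a|\xi_a|^2$ be the Fubini--Study form of $\PP^2$. Let $K$ be the group
generated by $T$ and by the cyclic permutation of the homogeneous coordinates $\xi_a$. To a $K$-invariant
real function $\varphi$ on $\PP^2$ we attach the $G$-invariant function
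$$
r_\varphi(z,\zeta):=e^{\varphi([\xi])}\sum_a|\xi_a|^2,\qquad\textrm{where }\
\xi_a:=e^{\frac\pi2H_a(z,z)}\zeta_a .
$$
It is a Hermitian metric on $\mathcal O(-1)$. The dual metric on $\mathcal O(1)$ has the curvature form
$\Omega_\varphi:=i\ddb\log r_\varphi$ on $V\times\PP^2$.

\begin{proposition}\label{csck}
If $\kappa$ is large enough, there is a smooth $K$-invariant function $\varphi$ such that
$\Omega_\varphi$ is a K\"ahler form of constant scalar curvature, whose Ricci tensor is non-degenerate at
some point.
\end{proposition}

\begin{proof}
In this proof $\kappa$ is allowed to be real, and $\varepsilon:=1/\kappa$. We fix a H\"older exponent
$0<\delta<1$ and take $\varphi$ small in $C^{4,\delta}$. We put $\omega_\varphi:=\omega_0+i\ddb\varphi$ and
$\Delta_\varphi:=\Trace_{\omega_\varphi}i\ddb$. By scalar curvature we mean the trace of the Ricci form.

\emph{(1) The form $\Omega_\varphi$.} The vector fields $D_a:=\Rea(\xi_a\,\partial/\partial\xi_a)$ are smooth
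on $\PP^2$ and add up to zero. We define functions on $\PP^2$ by
$$
y_a:=\frac{|\xi_a|^2}{\sum_b|\xi_b|^2}-\frac13+D_a\varphi,\qquad
m:=\sum_{a=0}^2\rho^ay_a=(\rho-1)y_1+(\rho^2-1)y_2 .
$$
From now on the indices run over $\{1,2\}$. Where no $\zeta_a$ vanishes, put
$$
h_a:=\pi(H_a-H_0)(z,z),\qquad s_a:=\log|\xi_a/\xi_0|^2=\log|\zeta_a/\zeta_0|^2+h_a,
$$
$$
f(s):=\log(1+e^{s_1}+e^{s_2})-\tfrac13(s_1+s_2)+\varphi .
$$
Indices on a function of $s$ denote partial derivatives; thus $f_a=y_a$. Every function $U$ of $s$ satisfies
\begin{equation}\label{ddbar}
i\ddb U=\sum_aU_a\,i\ddb h_a+\sum_{a,b}U_{ab}\,i\,\partial s_a\wedge\bar\partial s_b .
\end{equation}
Up to a pluriharmonic function, $\log r_\varphi$ equals $\pi H_{\kappa,0}(z,z)+f(s)$. In the coframe
$(dz_1,dz_2,\partial s_1,\partial s_2)$, the form $\Omega_\varphi$ is therefore block diagonal, with blocks
$\pi H_{\kappa,m}$ and $(f_{ab})$. By continuity, at every point of $\{0\}\times\PP^2$ it is the direct sum of
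$\pi H_{\kappa,m}$ and $\omega_\varphi$. Both are positive when $\varphi$ is small and $\kappa$ is large. By
$G$-invariance, $\Omega_\varphi$ is then positive everywhere.

\emph{(2) The scalar curvature.} Our coframe differs by a unipotent matrix from the holomorphic coframe
$(dz_1,dz_2,d\log(\zeta_1/\zeta_0),d\log(\zeta_2/\zeta_0))$. So the Ricci form is $-i\ddb U$, where
$$
U:=\log\det(f_{ab})+\ell,\qquad\ell:=\log\big(1-\tfrac12\varepsilon^2|m|^2\big).
$$
Let $w_a$ be the partial derivative of $\ell$, seen as a function of $(y_1,y_2)$, with respect to $y_a$. By
the formula for the derivative of a determinant, $w_a$ is the trace of $i\ddb h_a$ with respect to
$\Omega_\varphi$. Moreover the derivative of $\log\det(f_{bc})$ with respect to $s_a$ is
$\Delta_\varphi y_a$. Taking the trace in (\ref{ddbar}), we find that the scalar curvature of
$\Omega_\varphi$ is the value at $[\xi]$ of
\begin{equation}\label{scal}
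S_\varepsilon(\varphi):=S(\omega_\varphi)-\Delta_\varphi\ell-\sum_aw_a\,(\Delta_\varphi y_a+D_a\ell),
\end{equation}
where $S(\omega_\varphi)$ is the scalar curvature of $\omega_\varphi$. All the terms of (\ref{scal}) are
defined on the whole of $\PP^2$. They make sense for every small real $\varepsilon$ and are even in
$\varepsilon$, and $S_0(\varphi)=S(\omega_\varphi)$. The function $S_\varepsilon(\varphi)$ is $K$-invariant,
because $T$ and $\hat\sigma$ preserve $\Omega_\varphi$.

\emph{(3) Solution of the equation.} We restrict ourselves to functions $\varphi$ of mean zero. The map
$(\varepsilon,\varphi,c)\mapsto S_\varepsilon(\varphi)-c$, with values in the $K$-invariant functions of
class $C^{0,\delta}$, is smooth near $(0,0,6)$ and vanishes at this point. The Ricci form of $\omega_0$ is
$3\omega_0$, so the partial differential with respect to $(\varphi,c)$ is
\begin{equation}\label{lin}
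(\dot\varphi,\dot c)\mapsto-\Delta_0(\Delta_0+3)\dot\varphi-\dot c .
\end{equation}
The kernel of $\Delta_0+3$ consists of the functions $Q(\xi)/|\xi|^2$, where $Q$ is a Hermitian form of trace
zero. Such a function is $K$-invariant only if $Q=0$. Hence (\ref{lin}) is an isomorphism. The implicit
function theorem gives, for $\varepsilon$ small, a function $\varphi_\varepsilon$ such that
$S_\varepsilon(\varphi_\varepsilon)$ is constant, and $\varphi_\varepsilon\to0$ in $C^{4,\delta}$ as
$\varepsilon\to0$. This equation is elliptic of order four, so $\varphi_\varepsilon$ is smooth.

\emph{(4) The Ricci tensor.} Fix a point $s$ at which $m\neq0$ for $\varphi=0$. For $\varepsilon=0$ and
$\varphi=0$ we have $U=-3f$. By (\ref{ddbar}), as $\varepsilon\to0$ the two blocks of the Ricci form at $s$
tend to $3\pi H_{0,m}$ and $3(f_{ab})$. Both limits are non-degenerate.
\end{proof}

We fix an integer $\kappa$ and a function $\varphi$ as in Proposition~\ref{csck}, and we give $K_Y$ the
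metric induced by the hyperbolic metric of $\Sigma$. This defines a $G$-invariant Hermitian metric on $\LL$.
Its curvature is the K\"ahler form of the product of $(V\times\PP^2,\Omega_\varphi)$ with $Y$.

\subsection{The family is isospectral and non-trivial}

\begin{proof}[Proof of Theorem~B]
The metric on $\LL$ descends to each $\LL_\chi$. By Proposition~\ref{csck} and Kodaira's embedding theorem,
$\LL_\chi$ is ample and item (1) holds. The other items are Propositions~\ref{pol-iso}, \ref{pol-bihol}
and~\ref{pol-isom} below.
\end{proof}

\subsubsection{The spectra do not depend on $\chi$}

\begin{proposition}\label{pol-iso}
For all $p,q,k$, the spectrum of the Dolbeault Laplacian on $(p,q)$-forms with values in $\LL_\chi^k$ is
independent of $\chi$.
\end{proposition}

\begin{proof}
Let $\chi,\chi'\in B$, and write $\chi'=\chi e^{2\pi il}$ for a real linear form $l$ on $V$. Clearly
$\Gamma_\chi T=\Gamma_{\chi'}T$. We check Condition (\ref{cond}) for a character $\mu\in\Z^3$ of $T$.

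Suppose first that $\mu_0=\mu_1=\mu_2$. Then $\mu$ is fixed by $G$. Since $\sum_al\circ\sigma^a=0$, we have
$\Lambda_\chi\ker\mu=\Lambda_{\chi'}\ker\mu$, and (\ref{cond}) holds with $g=1$.

For any other $\mu$, the stabilizers are $\Lambda_\chi$ and $\Lambda_{\chi'}$. By Lemma~\ref{net} there is
a vector $v\in V$, depending on $\mu$, such that
$$
\sum_a\mu_aE_a(v,\cdot)=-\sum_a\mu_a\,l\circ\sigma^a .
$$
The element $g:=g_{v,1}$ commutes with $T$, and Formula (\ref{conj}) shows that it satisfies (\ref{cond}).
We conclude by Theorem~\ref{crit}.
\end{proof}

\subsubsection{The complex structure varies}

\begin{proposition}\label{pol-bihol}
\emph{(1)} Each $Z_\chi$ is biholomorphic to $Z_{\chi'}$ for only finitely many $\chi'$.\\
\emph{(2)} If $n\geqslant5$, every holomorphic vector field on $Z_\chi$ vanishes.
\end{proposition}

We need the following lemma, which expresses that the vector $v$ of the previous proof cannot in general be
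chosen independently of $\mu$.

\begin{lemma}\label{kernel}
There are only finitely many pairs $(v,\eta)\in A\times\hat A$ such that the character
$(\eta\circ\sigma^a)\,e^{2\pi iE_a(v,\cdot)}$ of $\Lambda$ does not depend on $a$.
\end{lemma}

\begin{proof}
These pairs form a closed subgroup of a compact torus, so it suffices to show that its Lie algebra is zero.
Let $v\in V$ and let $l(z)=\frac2{\sqrt3}\Ima(c_1\bar z_1+c_2\bar z_2)$ be a real linear form. The form
$l(\sigma^az)+E_a(v,z)$ is $\frac2{\sqrt3}$ times the imaginary part of
$$
(\kappa v_1+\rho^ac_1+\rho^{2a}v_2)\,\bar z_1+(2\kappa v_2+\rho^av_1+\rho^{2a}c_2)\,\bar z_2 .
$$
It is independent of $a$ only if $c_1=c_2=v_1=v_2=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pol-bihol}]
\emph{(1)} We begin with $n=4$. Holomorphic maps from $\PP^2$ to $A$ are constant, so a biholomorphism
$P_{\chi'}\to P_\chi$ covers an affine automorphism $F$ of $A$. Let $\alpha$ be its linear part. Two
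vector bundles with the same projectivization differ by a line bundle. By the Krull--Schmidt theorem
\cite{Ati}, there are then a permutation $\varpi$ of $\Z/3\Z$ and a line bundle $L$ such that
\begin{equation}\label{KS}
L_a(\chi')\simeq F^*L_{\varpi(a)}(\chi)\otimes L,\qquad\forall a .
\end{equation}
In particular $\alpha^*(H_{\varpi(a)}-H_{\varpi(b)})=H_a-H_b$. For a given $\varpi$, two solutions $\alpha$
differ by an automorphism which preserves all the forms $H_{0,m}$, hence the form $z_1\bar v_2$. Such an
automorphism is diagonal, and its entries are units of $\Z[\rho]$. So there are finitely many pairs
$(\alpha,\varpi)$.

Suppose that $\chi'$ and $\chi''$ satisfy (\ref{KS}) with the same pair. Then the three bundles
$L_a(\chi'')$ are obtained from the $L_a(\chi')$ by one translation, followed by the tensor product with one
line bundle. The Hermitian form of the latter is necessarily zero. By Lemma~\ref{kernel}, the character
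$\chi''/\chi'$ lies in a fixed finite set. This proves the claim for $n=4$.

Let $n\geqslant5$. If $Z_{\chi'}\simeq Z_\chi$, then $P_{\chi'}\times Y$ is one of the finitely many
three-sheeted coverings of $Z_\chi$. Every holomorphic map from $P_{\chi'}$ to $Y$ is constant, since it
lifts to a map from $V\times\PP^2$ to a polydisc. So $P_{\chi'}\times Y\simeq P_{\chi''}\times Y$ implies
$P_{\chi'}\simeq P_{\chi''}$, and we are reduced to the case $n=4$.

\emph{(2)} Since $Y$ has no holomorphic vector field, a field on $Z_\chi$ comes from a
$\hat\sigma$-invariant field on $P_\chi$. Its flow covers a group of translations of $A$, which satisfy
(\ref{KS}) with $\chi'=\chi$, $\alpha=1$ and hence $\varpi=1$. By Lemma~\ref{kernel} this connected group
is trivial. The field is thus vertical, and is given by an endomorphism of trace zero of
$\bigoplus_aL_a(\chi)^{-1}$. For $a\neq b$ the form $H_a-H_b$ is indefinite, so
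$L_a(\chi)\otimes L_b(\chi)^{-1}$ has no non-zero section. The endomorphism is therefore diagonal and
constant. Being $\hat\sigma$-invariant it is scalar, hence zero.
\end{proof}

\subsubsection{The isometry class varies}

\begin{proposition}\label{pol-isom}
Each $Z_\chi$ is isometric to $Z_{\chi'}$ for only finitely many $\chi'$.
\end{proposition}

\begin{proof}
An isometry $Z_\chi\to Z_{\chi'}$ pulls back the complex structure of $Z_{\chi'}$ to a parallel orthogonal
complex structure on $Z_\chi$. By Proposition~\ref{pol-bihol}, it suffices to show that $Z_\chi$ carries only
finitely many such structures.

Let $R$ be the curvature tensor. A parallel skew-symmetric endomorphism $Q$ commutes with all the
$R(x,y)$, and the first Bianchi identity gives
$$
\Trace\big(Q\,R(x,y)\big)=2\,\langle Q\Ric x,y\rangle .
$$
We take for $Q$ the commutator of two parallel orthogonal complex structures. Both commute with $R(x,y)$, so
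the left hand side vanishes, and $Q\Ric=0$. By Proposition~\ref{csck}, and since $Y$ has negative Ricci
curvature, $\Ric$ is invertible at some point. Hence $Q=0$. The parallel orthogonal complex structures thus
commute with each other. On one complexified tangent space they are simultaneously diagonalizable, with
eigenvalues $\pm i$, so they are finite in number.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGT} V.~Apostolov, D.~Calderbank, P.~Gauduchon and C.~T{\o}nnesen-Friedman, Extremal K\"ahler
metrics on projective bundles over a curve, \emph{Adv. Math.} 227 (2011), 2385--2424.

\bibitem{Ati} M.~Atiyah, On the Krull--Schmidt theorem with application to sheaves,
\emph{Bull. Soc. Math. France} 84 (1956), 307--317.

\bibitem{BG} C.~Benson and C.~Gordon, K\"ahler and symplectic structures on nilmanifolds,
\emph{Topology} 27 (1988), 513--518.

\bibitem{BB} R.~Berman and B.~Berndtsson, Convexity of the K-energy on the space of K\"ahler metrics and
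uniqueness of extremal metrics, \emph{J. Amer. Math. Soc.} 30 (2017), 1165--1196.

\bibitem{BS} R.~Berndt and R.~Schmidt, \emph{Elements of the representation theory of the Jacobi group},
Birkh\"auser, 1998.

\bibitem{BL} C.~Birkenhake and H.~Lange, \emph{Complex abelian varieties}, second edition, Springer, 2004.

\bibitem{CS} C.~Croke and V.~Sharafutdinov, Spectral rigidity of a compact negatively curved manifold,
\emph{Topology} 37 (1998), 1265--1273.

\bibitem{DG} D.~DeTurck and C.~Gordon, Isospectral deformations II: trace formulas, metrics, and potentials,
\emph{Comm. Pure Appl. Math.} 42 (1989), 1067--1095.

\bibitem{Gor} C.~Gordon, Isospectral deformations of metrics on spheres, \emph{Invent. Math.} 145 (2001),
317--331.

\bibitem{GGSWW} C.~Gordon, R.~Gornet, D.~Schueth, D.~Webb and E.~Wilson, Isospectral deformations of closed
Riemannian manifolds with different scalar curvature, \emph{Ann. Inst. Fourier} 48 (1998), 593--607.

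\bibitem{GMMW} C.~Gordon, E.~Makover, B.~Muetzel and D.~Webb, Transplantation and isogeny of intermediate
Jacobians of compact K\"ahler manifolds, arXiv:1804.00031.

\bibitem{GW} C.~Gordon and E.~Wilson, Isospectral deformations of compact solvmanifolds,
\emph{J. Differential Geom.} 19 (1984), 241--256.

\bibitem{GK} V.~Guillemin and D.~Kazhdan, Some inverse spectral results for negatively curved 2-manifolds,
\emph{Topology} 19 (1980), 301--312.

\bibitem{Hong} Y.-J.~Hong, Constant Hermitian scalar curvature equations on ruled manifolds,
\emph{J. Differential Geom.} 53 (1999), 465--516.

\bibitem{Kat} S.~Katok, \emph{Fuchsian groups}, University of Chicago Press, 1992.

\bibitem{Kod} K.~Kodaira, On compact analytic surfaces II, III, \emph{Ann. of Math.} 77 (1963), 563--626,
and 78 (1963), 1--40.

\bibitem{Kug} M.~Kuga, \emph{Fiber varieties over a symmetric space whose fibers are abelian varieties},
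lecture notes, University of Chicago, 1963--64.

\bibitem{McK} H.~McKean, Selberg's trace formula as applied to a compact Riemann surface,
\emph{Comm. Pure Appl. Math.} 25 (1972), 225--246.

\bibitem{McR} D.~B.~McReynolds, Isospectral locally symmetric manifolds, \emph{Indiana Univ. Math. J.}
63 (2014), 533--549.

\bibitem{Mil} J.~Milnor, Eigenvalues of the Laplace operator on certain manifolds,
\emph{Proc. Nat. Acad. Sci. USA} 51 (1964), 542.

\bibitem{Sch} D.~Schueth, Continuous families of isospectral metrics on simply connected manifolds,
\emph{Ann. of Math.} 149 (1999), 287--308.

\bibitem{Shi} G.~Shimura, \emph{Introduction to the arithmetic theory of automorphic functions},
Princeton University Press, 1971.

\bibitem{Sun} T.~Sunada, Riemannian coverings and isospectral manifolds, \emph{Ann. of Math.} 121 (1985),
169--186.

\bibitem{Vig} M.-F.~Vign\'eras, Vari\'et\'es riemanniennes isospectrales et non isom\'etriques,
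\emph{Ann. of Math.} 112 (1980), 21--32.

\bibitem{Wol} S.~Wolpert, The eigenvalue spectrum as moduli for flat tori, \emph{Trans. Amer. Math. Soc.}
244 (1978), 313--321.

\end{thebibliography}
\end{document}
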